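# A short proof that the two $\mathfrak a$-tight closures have the same test ideal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vraciu proved that her version of $\mathfrak a$-tight closure has the same test ideal as the Hara–Yoshida version when $\mathfrak a$ is a homogeneous $R_+$-primary ideal in a graded Gorenstein algebra $R$ of dimension at least two. We give a short elementary proof. It works in every Noetherian ring of prime characteristic and for every positive real exponent, provided that $\mathfrak a$ contains a regular sequence of length two. An example shows that height two is not enough.

## 1. Introduction

Let $R$ be a Noetherian ring of prime characteristic $p$, and let $R^\circ$ be the complement of the union of its minimal primes. The letter $q$ denotes a power of $p$, and $I^{[q]}$ is the ideal generated by the $q$-th powers of the elements of $I$.

Fix an ideal $\mathfrak a$ and a real number $t>0$. Hara and Yoshida [HY] and Vraciu [V], respectively, generalized the tight closure of Hochster and Huneke [HH] as follows:

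$$
\begin{aligned}
z\in I^{*\mathfrak a^t}&\iff \text{for some } c\in R^\circ \text{ and all } q\gg0,\quad c\,z^q\,\mathfrak a^{\lceil tq\rceil}\subseteq I^{[q]};\\
z\in {}^{\mathfrak a^t}I^{*}&\iff \text{for some } c\in R^\circ \text{ and all } q\gg0,\quad c\,z^q\,\mathfrak a^{\lceil tq\rceil}\subseteq \mathfrak a^{\lceil tq\rceil}I^{[q]}.
\end{aligned}
$$

The corresponding test ideals are

$$
\tau(\mathfrak a^t)=\bigcap_I\,(I:I^{*\mathfrak a^t}),\qquad T_{\mathfrak a^t}=\bigcap_I\,(I:{}^{\mathfrak a^t}I^*),
$$

where $I$ runs over all ideals of $R$. We omit $t$ when $t=1$. Although the two operations differ, the main theorem of [V] says that their test ideals agree in the following case.

**Theorem A** (Vraciu [V, Theorem 4.3]). *Let $R$ be a Gorenstein, finitely generated, positively graded algebra over a field of characteristic $p$, with $\dim R\ge2$. Let $\mathfrak a$ be a homogeneous ideal primary to the homogeneous maximal ideal $R_+$. Then $\tau(\mathfrak a)=T_{\mathfrak a}$.*

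**The known proof.** Vraciu's argument has three stages.

1. Gorenstein duality reduces the problem to a cofinal family of irreducible parameter ideals [V, Lemma 4.1].
2. An induction on socle degrees bounds the degrees of elements in colon ideals of these parameter ideals [V, Lemma 4.2].
3. The two operations agree on elements of sufficiently high degree [V, Proposition 2.9].

The argument also invokes the homogeneity of both closures and the existence of test elements for $\mathfrak a$-tight closure [HY, Theorem 1.7]. I know of no other proof and no stronger statement in the literature. The recent study of these operations by Goel, Maddox and Taylor [GMT] says that the test ideals agree "in some cases" and refers to Theorem A.

**What is new.** We replace all of these steps by one explicit construction, Lemma 2, which is valid in any commutative ring. It proves the following stronger statement.

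**Theorem B.** *Let $R$ be any Noetherian ring of characteristic $p$, and let $\mathfrak a$ be an ideal containing a regular sequence of length two. Then $\tau(\mathfrak a^t)=T_{\mathfrak a^t}$ for every real $t>0$.*

The proof uses no grading, duality, socles or test elements. The only result it quotes is Krull's intersection theorem.

Theorem A is a special case of Theorem B. Indeed, a Gorenstein ring is Cohen–Macaulay, and in a Cohen–Macaulay ring the grade of a proper ideal equals its height [BH, Proposition 3.1.20 and Corollary 2.1.4]. So in Theorem A we have $\operatorname{grade}\mathfrak a=\operatorname{ht}R_+=\dim R\ge2$.

Section 2 contains the whole proof of Theorem B. Section 3, which is not needed for the proof, shows that the hypothesis on $\mathfrak a$ cannot be weakened to $\operatorname{ht}\mathfrak a\ge 2$.

## 2. The proof

Call $f,g$ a *regular pair* if $f$ is a nonzerodivisor on $R$ and $g$ is a nonzerodivisor on $R/(f)$. The following facts are standard (see [M, Theorems 16.1 and 16.2]). We include their proofs for completeness.

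**Lemma 1.** *Let $f,g$ be a regular pair.*

* (a) *$f^N,g^N$ is a regular pair for every $N\ge1$.*
* (b) *If $\sum_{i=0}^n r_if^ig^{n-i}=0$, then every $r_i$ lies in $(f,g)$.*
* (c) *If $rf+sg\in(f^2,g^2)$, then $r,s\in(f,g)$.*

*Proof.* (a) The module $R/(f^N)$ is filtered by copies of $R/(f)$, so $g$ is a nonzerodivisor on it.

(b) The case $n=0$ is trivial. For $n\geq1$ we have $r_0g^n\in(f)$, so $r_0=sf$ for some $s$. Cancelling $f$ leaves a relation of degree $n-1$ with coefficients $r_1+sg,\ r_2,\dots,r_n$. Now use induction.

(c) If $rf+sg=r'f^2+s'g^2$, apply (b) to $(r-r'f)f+(s-s'g)g=0$. ∎

The definition of ${}^{\mathfrak a^t}I^*$ asks for an extra factor of $\mathfrak a^{\lceil tq\rceil}$ on the right-hand side. We create this factor by multiplying by a suitable element $y$ and replacing $I$ by another ideal $J$. The model is $I=(f,g)$, $y=fg$, $J=(f^2,g^2)$. Here $yI\subseteq(f,g)J$, which supplies the factor, and $J:y=I$, so no information is lost. The next lemma does the same for an arbitrary $I$, up to an error in $(f,g)$.

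**Lemma 2.** *Let $f,g$ be a regular pair in a commutative ring $R$, and let $I=(h_1,\dots,h_n)$. There are an element $y\in R$ and an ideal $J$ such that*

$$
yI\subseteq(f,g)J\qquad\text{and}\qquad (J:y)\subseteq I+(f,g).
$$

*Proof.* Put $w_i=f^{2i}g^{2(n-i)}$ for $0\le i\le n$, and define

$$
y=fw_0,\qquad J=\big(\,fw_i,\ \ gw_i+h_iw_0\ \mid\ 1\le i\le n\,\big).
$$

The first inclusion follows from the identity

$$
yh_i=f\cdot(gw_i+h_iw_0)-g\cdot(fw_i).
$$

For the second, suppose that

$$
ry=\sum_{i=1}^n\big(r_i\,fw_i+s_i\,(gw_i+h_iw_0)\big).
$$

The $w_i$ are the monomials of degree $n$ in the regular pair $f^2,g^2$. By Lemma 1(b) we may compare their coefficients modulo $(f^2,g^2)$. This gives

$$
r_if+s_ig\in(f^2,g^2)\quad(1\le i\le n),\qquad\qquad rf-\sum_{i=1}^n s_ih_i\in(f^2,g^2).
$$

By Lemma 1(c), each $s_i$ lies in $(f,g)$. Hence $\sum s_ih_i=hf+h'g$ with $h,h'\in I$. Then $(r-h)f-h'g\in(f^2,g^2)$, and Lemma 1(c) gives $r-h\in(f,g)$. ∎

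We use Krull's intersection theorem in the following form [M, Theorem 8.9]. If $\mathfrak b$ is an ideal of a Noetherian ring and $M$ is a finitely generated module, then $\bigcap_N\mathfrak b^NM$ is annihilated by $1-\alpha$ for some $\alpha\in\mathfrak b$.

**Proof of Theorem B.** Since ${}^{\mathfrak a^t}I^*\subseteq I^{*\mathfrak a^t}$ for every $I$, we have $\tau(\mathfrak a^t)\subseteq T_{\mathfrak a^t}$.

Conversely, let $b\in T_{\mathfrak a^t}$, let $I$ be any ideal, and let $z\in I^{*\mathfrak a^t}$. Choose $c\in R^\circ$ such that

$$
c\,z^q\,\mathfrak a^{\lceil tq\rceil}\subseteq I^{[q]}\qquad\text{for all } q\gg0. \tag{1}
$$

We must show that $bz\in I$.

Let $N\ge t$ be an integer. By Lemma 1(a), $\mathfrak a^N$ contains a regular pair. So Lemma 2 gives $y$ and $J$ with $yI\subseteq\mathfrak a^NJ$ and $(J:y)\subseteq I+\mathfrak a^N$. Multiplying (1) by $y^q$ gives

$$
c\,(yz)^q\,\mathfrak a^{\lceil tq\rceil}\subseteq(yI)^{[q]}\subseteq(\mathfrak a^NJ)^{[q]}\subseteq\mathfrak a^{\lceil tq\rceil}J^{[q]}.
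$$

Thus $yz\in{}^{\mathfrak a^t}J^*$. Since $b\in T_{\mathfrak a^t}$, we get $byz\in J$, and therefore

$$
bz\in I+\mathfrak a^N\qquad\text{for every integer } N\ge t.
$$

By Krull's theorem, applied to $M=R/I$ and $\mathfrak b=\mathfrak a^{\lceil t\rceil}$, there is $\alpha\in\mathfrak a^{\lceil t\rceil}$ with $(1-\alpha)bz\in I$.

Finally, $\alpha^q\in\mathfrak a^{\lceil tq\rceil}$, so (1) gives $c(\alpha z)^q\in I^{[q]}$ for $q\gg0$. Multiplying by $\mathfrak a^{\lceil tq\rceil}$ shows that $\alpha z\in{}^{\mathfrak a^t}I^*$, so $\alpha bz\in I$. Hence $bz=(1-\alpha)bz+\alpha bz\in I$. ∎

**Remarks.**

1. The proof never changes $c$ or $q$. It therefore applies unchanged if "all $q\gg0$" is replaced by "all $q$" in both definitions, as in [V, Definition 2.6]. With $c=1$, it proves the analogous equality for the Hara–Yoshida and Vraciu $\mathfrak a^t$-Frobenius closures defined in [GMT].

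2. Moving a closure relation from one ideal to another by multiplication is a familiar device. It underlies the computation of test ideals through irreducible ideals in [HH, §8] and [V, Lemma 4.1], which builds on Hochster's approximately Gorenstein rings [Ho]. The model case before Lemma 2 is the usual transition map in the direct limit defining local cohomology. Lemma 2 adds an explicit $J$ for every $I$, together with the inclusion $yI\subseteq(f,g)J$. This inclusion makes degree estimates unnecessary.

## 3. The hypothesis on $\mathfrak a$

One nonzerodivisor is not enough, as Vraciu observed [V, Note 4.4]. For $R=k[x]$ and $\mathfrak a=(x)$, one has $T_{\mathfrak a}=R$ and $\tau(\mathfrak a)=(x)$.

The next example shows that height two is not enough either. So in Theorem A the word "Gorenstein" can be replaced by "of depth at least two", but it cannot be deleted.

**Proposition 3.** *Let $k$ be a field of characteristic $p$, let $S=k[x,y]$, and let $\mathfrak m=(x,y)S$. In the two-dimensional graded domain $R=k+\mathfrak m^2$, let $\mathfrak a=R_+^2=\mathfrak m^4$. Then $x^3\in T_{\mathfrak a}$ and $x^3\notin\tau(\mathfrak a)$.*

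*Proof.* Let $I=(x^2,y^2)R$. Since $\mathfrak m^{2q}\subseteq R$, we have

$$
\mathfrak a^q=\mathfrak m^{4q}=x^{2q}\mathfrak m^{2q}+y^{2q}\mathfrak m^{2q}\subseteq I^{[q]}.
$$

Thus $1\in I^{*\mathfrak a}$, and so $\tau(\mathfrak a)\subseteq I$. But $x^3\notin I$, because $R_1=0$. Hence $x^3\notin\tau(\mathfrak a)$.

Now let $J$ be any ideal of $R$ and let $z\in{}^{\mathfrak a}J^*$. Then $cz^q\mathfrak m^{4q}\subseteq\mathfrak m^{4q}J^{[q]}$ for some $c\neq0$ and all $q\gg0$. If $i+j=4q$, then $\lfloor i/q\rfloor+\lfloor j/q\rfloor\ge3$. So $\mathfrak m^{4q}\subseteq(\mathfrak m^3)^{[q]}$ in $S$. Since $x^{3q}\mathfrak m^q\subseteq\mathfrak m^{4q}$, we obtain an inclusion of ideals of $S$:

$$
c\,(x^3z)^q\,\mathfrak m^q\subseteq(\mathfrak m^3J)^{[q]}.
$$

Put $L=(\mathfrak m^3J:_Sx^3z)$. The Frobenius map of the polynomial ring $S$ is flat, so Frobenius powers commute with colons. Hence $c\,\mathfrak m^q\subseteq L^{[q]}$ for $q\gg0$.

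Suppose that $L$ lies in a maximal ideal $\mathfrak n$ of $S$.

* If $\mathfrak n\ne\mathfrak m$, localizing gives $c\in\bigcap_q\mathfrak n^qS_{\mathfrak n}=0$, a contradiction.
* If $\mathfrak n=\mathfrak m$, then $c\,x^{\lfloor q/2\rfloor}y^{\lceil q/2\rceil}\in(x^q,y^q)S$ for $q\gg0$. This is false once $\lfloor q/2\rfloor>\deg c$.

Therefore $L=S$, and $x^3z\in\mathfrak m^3J\subseteq J$. This proves that $x^3\in T_{\mathfrak a}$. ∎
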